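\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\NSE}{\mathcal{NSE}}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[Topological conditions for uniform approximation]{On topological
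conditions for uniform approximation by polynomial solutions of not strongly
elliptic equations and on $\mathcal L$-special domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a second-order homogeneous elliptic operator in the plane with
constant complex coefficients which is not strongly elliptic. For an arbitrary
compact set $X$ we determine what the topology of $X$ says about uniform
approximation by polynomial solutions of $\cL f=0$. Approximation is possible
on every image of $X$ under a homeomorphism of the plane if and only if $X$
does not separate the plane. It is possible on some image, and then on a
generic one, if and only if the interior of $X$ does not separate the plane.
The main step concerns the domains that obstruct approximation. For operators
with distinct characteristic roots these are the $\cL$-special domains, of
which only ellipses and a few other algebraic examples were known. We show
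that they are $C^\infty$-dense among smooth Jordan domains, and that an
arbitrarily small homeomorphism turns any Carath\'eodory domain into one of
them.
\end{abstract}

\maketitle

\section{Introduction and description of main results}\label{s:intro}

Consider an operator
$$
\cL=c_{11}\partial_x^2+2c_{12}\partial_x\partial_y+c_{22}\partial_y^2
$$
with constant complex coefficients. It is elliptic when the equation
$c_{11}\lambda^2+2c_{12}\lambda+c_{22}=0$ has two non-real roots, counted with
multiplicity. We study the class $\NSE$ of \emph{not strongly elliptic}
operators, those for which both roots lie on the same side of the real axis.
The basic example is $\dbar{}^2$, whose null solutions are the bianalytic
functions.

Solutions of $\cL f=0$ are called $\cL$-analytic, and $\mathcal P_\cL$ denotes
the space of polynomial solutions. For a compact set $X\subset\CC$ with
interior $X^\circ$, let $P_\cL(X)$ be the closure of $\mathcal P_\cL$ in
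$C(X)$. It is contained in the space $C_\cL(X)$ of functions continuous on $X$
and $\cL$-analytic in $X^\circ$. The following problem motivates the work of
Bagapsh, Fedorovskiy and Mazalov on the Dirichlet problem for $\cL$, see
\cite[Problem~2]{BFM}. Its history is told in \cite{MPF}.

\begin{problem}\label{prob}
For which compact sets $X$ is $P_\cL(X)=C_\cL(X)$?
\end{problem}

The two classical models have topological answers. Write $\widehat X$ for the
complement of the unbounded component of $\CC\setminus X$. One calls $X$ a
\emph{Carath\'eodory compact set} if $\partial X=\partial\widehat X$.

\begin{atheorem}[Mergelyan; Walsh and Lebesgue]\label{thm-class}
Polynomials in $z$ are dense in the space of functions continuous on $X$ and
holomorphic in $X^\circ$ if and only if $\CC\setminus X$ is connected. For the
Laplacian, $P_\Delta(X)=C_\Delta(X)$ if and only if $X$ is a Carath\'eodory
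compact set.
\end{atheorem}

For $\cL\in\NSE$, connectedness of $\CC\setminus X$ is still sufficient
\cite{PF}, but an analytic obstruction appears. A bounded domain $G$ is a
\emph{Carath\'eodory domain} if $\partial G$ is the boundary of the unbounded
component of $\CC\setminus\ov G$.

\begin{definition}
A Carath\'eodory domain $G$ is \emph{exceptional} for $\cL$ if the functions
$\cL$-analytic in neighborhoods of $\ov G$ are not dense in $C(\partial G)$.
\end{definition}

\begin{atheorem}[\cite{CPF,Zai02,Zai04}; see {\cite[Section~5]{BFM}}]\label{thm-car}
Let $\cL\in\NSE$ and let $X$ be a Carath\'eodory compact set. Then
$P_\cL(X)=C_\cL(X)$ if and only if no bounded component of $\CC\setminus X$ is
exceptional. The exceptional domains are the Nevanlinna domains if
$\cL=\dbar{}^2$, and the $\cL$-special domains if the roots of $\cL$ are
distinct.
\end{atheorem}

We use this theorem only as a dictionary. Roughly, $G$ is a Nevanlinna domain
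if $\ov z$ agrees on $\partial G$ with a quotient of bounded holomorphic
functions. It is $\cL$-special if two non-constant functions, holomorphic in
the two characteristic variables of $\cL$ and absolutely continuous on the
boundary, have the same boundary values.

Two things have remained unclear. First, beyond Carath\'eodory sets there are
reduction theorems and results for sets of particular forms
\cite{CPF,BGP,Zai04}, but the counterpart of the conditions in
Theorem~\ref{thm-class} has not been identified. Second, hardly any
$\cL$-special domains are known. Nevanlinna domains can be built from
univalent rational functions, and this has led to fractal examples
\cite{Maz18,BBF}. No such source is available for distinct roots. The question
whether there is any $\cL$-special domain besides an ellipse dates from the
early 2000s. It was answered by Borovikov \cite{Bor} with a construction of
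domains with algebraic boundary.

We address both points, for every $\cL\in\NSE$. Theorem~\ref{thm-main} divides
all compact sets into three classes. If $X$ does not separate the plane,
approximation holds on all images of $X$ under homeomorphisms of the plane. If
$X^\circ$ separates the plane, it holds on none. The content of the theorem is
that \emph{in every other case approximation holds on a generic image of $X$
and fails on a dense set of images}. Thus the theorem gives the best possible
topological sufficient condition in Problem~\ref{prob} and the best possible
topological necessary condition. It does not decide the problem for an
individual set of the third class; it shows that no topological invariant can
do so. This class includes crescents, the Sierpi\'nski carpet, and all other
nowhere dense compact sets that separate the plane.

The failure of approximation comes from two existence theorems. By
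Theorem~\ref{thm-dense}, \emph{exceptional domains are $C^\infty$-dense among
smooth Jordan domains}. By Theorem~\ref{thm-univ}, \emph{every Carath\'eodory
domain is made exceptional by a homeomorphism arbitrarily close to the
identity}, which can be required to fix any given Cantor subset of the
boundary.

The starting point is to regard an exceptional domain as an analytic disk in
$\CC^2$ attached to the graph of an $\cL$-analytic function. Such disks can be
deformed by solving a scalar Riemann--Hilbert problem, as in the work of
Bishop \cite{Bis} and Forstneri\v c \cite{For}. We show that two of them can
also be joined through a thin neck without losing univalence, and at an
arbitrarily small cost in the norm of an annihilating measure. This allows
infinitely many large changes of the domain.

Section~\ref{s:aux} contains preliminaries and the exact statements, and
reduces Theorem~\ref{thm-main} to the other results. Theorem~\ref{thm-dense}
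is proved in Section~\ref{s:dense}. The gluing is carried out in
Section~\ref{s:glue} and used in Section~\ref{s:univ} to prove
Theorem~\ref{thm-univ}. Section~\ref{s:generic} treats generic images.

We write $\DD$ and $\TT$ for the unit disk and circle, and $m_2$ for area.
Measures are finite, complex and compactly supported. The symbol $\|\cdot\|$
means the total variation of a measure or the supremum norm of a map on $\CC$.
A Riemann map of a domain is a conformal map of $\DD$ onto it.

\section{Background and auxiliary results}\label{s:aux}

\subsection*{Solutions and potentials}

A real-linear change of variables brings any $\cL\in\NSE$, up to a constant
factor, to the form
$$
\cL=\dbar\,\partial_\tau,\qquad \partial_\tau=\dbar+\tau\partial,\qquad
0\leqslant\tau<1,
$$
see \cite[Section~2]{BFM}. Our results are invariant under such changes, so we
work with this form. The roots coincide exactly when $\tau=0$. Put
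$$
Tz=z-\tau\ov z=(1-\tau)x+i(1+\tau)y .
$$
In a simply connected domain the $\cL$-analytic functions are $g(z)+h(Tz)$ for
$\tau>0$ and $g(z)+\ov zh(z)$ for $\tau=0$, with $g$ and $h$ holomorphic. Let
$$
\varPhi(z)=-\frac1{\pi\tau}\log\Big(1-\tau\frac{\ov z}{z}\Big)\quad(\tau>0),
\qquad \varPhi(z)=\frac{\ov z}{\pi z}\quad(\tau=0),
$$
and $\varPhi(0)=0$. This function is bounded and even, and
\begin{equation}\label{eq-Phi}
\partial_\tau\varPhi=\frac1{\pi z},\qquad \dbar\varPhi=\frac1{\pi Tz}.
\end{equation}
So $\varPhi$ is a fundamental solution of $\cL$. The potential
$u_\mu=\varPhi*\mu$ of a measure $\mu$ satisfies $\cL u_\mu=\mu$. It is real
analytic off $\supp\mu$, and continuous at every point that is not an atom
of~$\mu$. Since $\varPhi$ is bounded, a theorem of Mazalov applies.

\begin{atheorem}[\cite{Maz08}]\label{thm-maz}
Let $\cL\in\NSE$. For every compact set $X$, the functions $\cL$-analytic in
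neighborhoods of $X$ are dense in $C_\cL(X)$.
\end{atheorem}

The next two lemmas are standard.

\begin{lemma}\label{lem-dual}
Let $\mu$ be a measure on a compact set $X$.

{\rm(a)} If $\mu\perp\mathcal P_\cL$, then $u_\mu=0$ outside $\widehat X$.

{\rm(b)} The measure $\mu$ annihilates all functions $\cL$-analytic near $X$
if and only if $u_\mu=0$ outside $X$.

{\rm(c)} $P_\cL(X)=C_\cL(X)$ if and only if $\varPhi(\cdot-a)\in P_\cL(X)$ for
all $a$ in a dense subset of $\CC\setminus X$.
\end{lemma}

\begin{proof}
For large $|a|$ the function $\varPhi(\cdot-a)$ is $\cL$-analytic in a disk
containing $X$. It belongs to $P_\cL(X)$ by Runge's theorem applied to $g$ and
$h$. Real analyticity now gives~(a). If $f\in C_0^\infty(\CC)$, then
$\int f\,d\mu=\int u_\mu\,\cL f\,dm_2$, and (b) follows. The condition in (c)
is clearly necessary. If it holds, every measure on $X$ orthogonal to
$\mathcal P_\cL$ has zero potential outside $X$. By (b) and
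Theorem~\ref{thm-maz}, such a measure annihilates $C_\cL(X)$.
\end{proof}

In particular, a Carath\'eodory domain $\Omega$ is exceptional if and only if
$\partial\Omega$ carries a measure $\mu\neq0$ with $u_\mu=0$ outside
$\ov\Omega$.

\begin{lemma}\label{lem-obst}
If $\Omega$ is exceptional, $\partial\Omega\subset X$ and
$\Omega\not\subset X$, then $P_\cL(X)\neq C_\cL(X)$.
\end{lemma}

\begin{proof}
Take $\mu$ as above; it is orthogonal to $\mathcal P_\cL$. If
$P_\cL(X)=C_\cL(X)$, then $u_\mu$ vanishes in $\Omega\setminus X$ and hence in
$\Omega$. So $u_\mu=0$ on the dense set $\CC\setminus\partial\Omega$. By
continuity $u_\mu=0$ outside a countable set, whence $\mu=\cL u_\mu=0$, a
contradiction.
\end{proof}

\subsection*{Homeomorphisms of the plane}

A homeomorphism of $\CC$ is \emph{supported} in an open set $V$ if it is the
identity outside a compact subset of $V$. We use the Schoenflies theorem
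freely, applying it face by face to plane graphs whose faces are bounded by
Jordan curves. We also need its continuous version, see for instance
\cite{Yag}.

\begin{atheorem}\label{thm-sch}
Let $\gamma\subset\CC$ be a compact arc or a Jordan curve and let $V$ be a
neighborhood of $\gamma$. Suppose that embeddings $j_n\colon\gamma\to\CC$
converge uniformly to the inclusion. Then, for large $n$, they extend to
homeomorphisms $K_n$ of $\CC$, supported in $V$, with $\|K_n-\id\|\to0$.
\end{atheorem}

Recall also that a totally disconnected compact set separates no plane domain
\cite[Chapter~IV]{HW}, and that it lies on some Jordan curve (the
Denjoy--Riesz theorem, see \cite{MK}).

Given a compact set $X$, fix a bounded convex domain $\mathbb B\supset X$. Let
$\mathcal H$ be the group of homeomorphisms of $\CC$ equal to the identity
outside $\mathbb B$, with the topology of uniform convergence. It is a Baire
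space, since this topology is induced by the complete metric
$\|H-K\|+\|H^{-1}-K^{-1}\|$.

\subsection*{Main results and scheme of their proof}

\begin{theorem}\label{thm-main}
Let $\cL\in\NSE$, let $X\subset\CC$ be compact, and put
$$
\mathcal A(X)=\{H\in\mathcal H\colon P_\cL(H(X))=C_\cL(H(X))\}.
$$

{\rm1)} If $\CC\setminus X$ is connected, then $\mathcal A(X)=\mathcal H$.

{\rm2)} If $\CC\setminus X^\circ$ is disconnected, then
$\mathcal A(X)=\emptyset$.

{\rm3)} In all other cases $\mathcal A(X)$ is a dense $G_\delta$ subset of
$\mathcal H$, and its complement is also dense.
\end{theorem}

\begin{theorem}\label{thm-dense}
Let $\cL\in\NSE$ and let $G$ be a Jordan domain with $C^\infty$ boundary.
There are exceptional Jordan domains $G_n$ with real-analytic boundaries such
that $\partial G_n\to\partial G$ in $C^\infty$, for suitable parametrizations.
In each $G_n$ the problem $\cL f=0$, $f|_{\partial G_n}=0$, has infinitely
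many linearly independent solutions real analytic on $\ov{G_n}$.
\end{theorem}

For $\cL=\dbar{}^2$ Theorem~\ref{thm-dense} is well known: take polynomial
images of a disk. It is new for operators with distinct roots.

\begin{theorem}\label{thm-univ}
Let $\cL\in\NSE$, let $\Omega$ be a Carath\'eodory domain, let
$E\subset\partial\Omega$ be a totally disconnected compact set
\textup(possibly empty\textup), and let $\eps>0$. There is a homeomorphism $H$
of $\CC$ such that $H(\Omega)$ is exceptional, $\|H-\id\|<\eps$, and $H$ is
the identity on $E$ and outside the $\eps$-neighborhood of $\Omega$.
\end{theorem}

Theorem~\ref{thm-car} and the Denjoy--Riesz theorem give the following
consequence.

\begin{corollary}
Let $\cL\in\NSE$ have distinct roots. Then $\cL$-special domains realize every
topological type of Carath\'eodory domain. Every Cantor set in the plane lies
on the boundary of an $\cL$-special Jordan domain; in particular, such a
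boundary may have positive area.
\end{corollary}

For $a\in\CC\setminus X$ and $H\in\mathcal H$ put
$$
d_a(H)=\inf_{P\in\mathcal P_\cL}\ \max_{z\in H(X)}|\varPhi(z-H(a))-P(z)| .
$$
The last ingredient of Theorem~\ref{thm-main} is proved in
Section~\ref{s:generic}.

\begin{proposition}\label{pro-generic}
If $\CC\setminus X^\circ$ is connected, $a\notin X$ and $\eta>0$, then the set
$\{d_a<\eta\}$ is dense in $\mathcal H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The hypotheses are invariant under homeomorphisms of the plane. Part~1),
which is known \cite{PF}, follows from Lemma~\ref{lem-dual}.

In case~2), split $\CC\setminus X^\circ$ into two disjoint non-empty closed
sets. One of them, $S$, is compact. It contains a point $a\notin X$, because
$\CC\setminus X$ is dense in $\CC\setminus X^\circ$. Take $f\in C_0^\infty$
equal to $1$ near $S$ and to $0$ near the other set. The measure
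$\mu=(\cL f)\,m_2$ lives on $X$ and is orthogonal to $\mathcal P_\cL$, but
$u_\mu(a)=f(a)=1$. So $\varPhi(\cdot-a)\notin P_\cL(X)$.

In case~3), note that $d_a$ is upper semicontinuous on $\mathcal H$, being an
infimum of continuous functions. By Lemma~\ref{lem-dual}(c), $\mathcal A(X)$
is the intersection of the open sets $\{d_a<1/n\}$, where $n\geqslant1$ and
$a$ runs over a countable dense subset of $\CC\setminus X$. By
Proposition~\ref{pro-generic} it is a dense $G_\delta$.

Finally, let $H_0\in\mathcal H$ and $Y=H_0(X)$. Take a bounded component of
$\CC\setminus Y$, and let $\Omega$ be the component of $\Int\widehat Y$
containing it. Since $\partial\Omega\subset\partial\widehat Y\subset Y$, this
is a Carath\'eodory domain. Also $\ov\Omega\subset\mathbb B$ and
$\Omega\not\subset Y$. Theorem~\ref{thm-univ} gives $H\in\mathcal H$
arbitrarily close to the identity for which $H(\Omega)$ is exceptional. By
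Lemma~\ref{lem-obst}, $H\circ H_0\notin\mathcal A(X)$.
\end{proof}

\section{Quadrature pairs and the proof of Theorem~\ref{thm-dense}}\label{s:dense}

Call a Jordan domain \emph{analytic} if its Riemann map extends
holomorphically across $\TT$ with non-vanishing derivative.

\begin{definition}
A \emph{quadrature pair} $(G,q)$ consists of an analytic domain $G$ and a
function $q$ holomorphic near $T\ov G$, with no zeros on $T\partial G$ and at
least two zeros in $TG$ \textup(counting multiplicity\textup), such that
\begin{equation}\label{eq-quad}
\int_Gz^n\,q(Tz)\,dm_2(z)=0,\qquad n=0,1,2,\ldots
\end{equation}
The measure of the pair is $\mu_{G,q}=q(Tz)\,d(Tz)|_{\partial G}$.
\end{definition}

If $f$ is $\cL$-analytic near $\ov G$, then $\partial_\tau f$ is holomorphic
there. Stokes' formula, Runge's theorem and \eqref{eq-quad} give
\begin{equation}\label{eq-annih}
\int f\,d\mu_{G,q}=2i\int_G\partial_\tau f(z)\,q(Tz)\,dm_2(z)=0 .
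\end{equation}
So the domain of a quadrature pair is exceptional.

Let $Q$ be a primitive of $q$, and put
$$
f_q(z)=-\tau^{-1}Q(Tz)\quad(\tau>0),\qquad f_q(z)=\ov z\,q(z)\quad(\tau=0).
$$
This function is $\cL$-analytic, and $\dbar f_q=q\circ T$. By Green's formula,
\eqref{eq-quad} holds if and only if $f_q|_{\partial G}$ extends
holomorphically into $G$.

Analyticity of the boundary is automatic in the following sense. Let $\varphi$
be holomorphic in $\DD$ and a $C^1$ embedding of $\ov\DD$. Suppose that
$q\circ T\neq0$ on $\varphi(\TT)$ and that $f_q\circ\varphi=g$ on $\TT$, with
$g$ in the disk algebra. Locally on $\TT$ we then have
\begin{equation}\label{eq-refl}
\ov\varphi=\tau^{-1}\big(\varphi-Q^{-1}(-\tau g)\big)\quad(\tau>0),\qquad
\ov\varphi=g/q(\varphi)\quad(\tau=0).
\end{equation}
The right-hand sides are holomorphic on the inner side of $\TT$, so $\varphi$
extends across $\TT$ by reflection.

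\subsection*{Deformation of attached disks}

Write $\zeta=e^{i\theta}$ on $\TT$. Let $\mathcal X$ be either the Sobolev
space $W^{m,2}(\TT)$ with $m\geqslant3$, or the space
$$
\mathcal W_r=\Big\{\sum_{n\in\mathbb Z}c_n\zeta^n\colon
\sum|c_n|r^{|n|}<\infty\Big\},\qquad r>1 .
$$
Both are Banach algebras contained in $C^2(\TT)$. Complex conjugation and the
projection $P_-$ onto negative powers of $\zeta$ are bounded on them. Put
$$
\mathcal X_-=P_-\mathcal X,\qquad
\mathcal X_0=\{\xi\in\mathcal X\colon P_-\xi=0,\ \xi(1)=\xi'(1)=0\},
$$
and regard these as real Banach spaces.

\begin{lemma}\label{lem-RH}
Let $\varphi$ be a Riemann map of an analytic domain $G$, and let $f$ be real
analytic near $\partial G$. Suppose that $P_-(f\circ\varphi)=0$, and that
$\dbar f$ has no zeros on $\partial G$ and has winding number $k\geqslant2$
along $\partial G$.

{\rm(a)} If $\mathcal X=W^{m,2}(\TT)$, or $\mathcal X=\mathcal W_r$ with $r$
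close to $1$, then the operator
$$
\varLambda\colon\mathcal X_0\to\mathcal X_-,\qquad
\varLambda\xi=P_-\big[(\partial f\circ\varphi)\,\xi+
(\dbar f\circ\varphi)\,\ov\xi\,\big],
$$
has a bounded right inverse.

{\rm(b)} Let $m\geqslant3$, and let $f_n\to f$ in $C^{m+2}$ on a neighborhood
of $\partial G$. For large $n$ there are Riemann maps $\varphi_n$ of Jordan
domains such that $P_-(f_n\circ\varphi_n)=0$,
$\varphi_n(1)=\varphi(1)$, $\varphi_n'(1)=\varphi'(1)$, and
$\varphi_n\to\varphi$ in $W^{m,2}(\TT)$.
\end{lemma}

\begin{proof}
(a) We have $f\circ\varphi=g$ on $\TT$, with $g$ holomorphic near $\ov\DD$.
Put $\nu=\zeta\varphi'$. Differentiation in $\theta$ gives
$\partial f\circ\varphi=g'/\varphi'+(\dbar f\circ\varphi)\,\ov\nu/\nu$. Since
$g'\xi/\varphi'$ is holomorphic,
$$
\varLambda\xi=P_-\big[2a\re(\xi/\nu)\big],\qquad
a=(\dbar f\circ\varphi)\,\ov\nu .
$$
The winding number of $a$ is $k-1$. Hence $a=\zeta^{k-1}e^b\rho$, where $b$ is
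holomorphic near $\ov\DD$ and $\rho>0$. All these functions are real analytic
on $\TT$, so they belong to $\mathcal X$, together with $e^{\pm b}$ and
$1/\rho$. Given $y\in\mathcal X_-$, put
$$
h=P_-[\zeta^{1-k}e^{-b}y],\qquad
v=\frac{h+\ov h+c_1+c_2\sin\theta}{2\rho},\qquad
\xi=\nu\,(v+i\widetilde v+ic_3+ic_4\sin\theta),
$$
where $\widetilde v$ is the conjugate function of $v$. Choose real $c_1,c_2$
so that $v$ and its derivative vanish at $\theta=0$. Then choose real
$c_3,c_4$ so that the same holds for $\xi$. Because of the factor $\zeta$ in
$\nu$, we have $\xi\in\mathcal X_0$. Also $\re(\xi/\nu)=v$, and $2av-y$ is
holomorphic since $k\geqslant2$. So $\varLambda\xi=y$, and
$\varSigma\colon y\mapsto\xi$ is a bounded right inverse.

(b) After multiplication by a cut-off function we may suppose that $f$ and
$f_n$ belong to $C_b^{m+2}(\CC)$. The map
$(F,y)\mapsto P_-[F\circ(\varphi+\varSigma y)]$ from
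$C_b^{m+2}(\CC)\times\mathcal X_-$ to $\mathcal X_-$ is of class $C^1$. It
vanishes at $(f,0)$, where its derivative in $y$ is the identity. The implicit
function theorem gives $\varphi_n$. These maps converge to $\varphi$ in
$C^2(\ov\DD)$, so they embed $\ov\DD$ for large $n$.
\end{proof}

\subsection*{Density of quadrature pairs}

The next proof replaces a function holomorphic near a curve by the $n$th root
of a function holomorphic inside the curve. This device comes from Hilbert's
lemniscate theorem; compare \cite{EKS}. The peak functions $\beta_n$ will be
needed in Section~\ref{s:glue}.

\begin{proposition}\label{pro-dense}
Let $\varphi$ be a Riemann map of an analytic domain $D$, let $p=\varphi(1)$,
and let $m\geqslant3$. There are quadrature pairs $(D_n,q_n)$, Riemann maps
$\varphi_n$ of $D_n$, and functions $\beta_n$ holomorphic near $T\ov{D_n}$
such that

{\rm(i)} $\varphi_n\to\varphi$ in $W^{m,2}(\TT)$, $\varphi_n(1)=p$ and
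$\varphi_n'(1)=\varphi'(1)$;

{\rm(ii)} $\beta_n(Tp)=1$, $\beta_n'(Tp)\neq0$, and $|\beta_n|<1$ on
$T\partial D_n\setminus\{Tp\}$;

{\rm(iii)} for every polynomial $\psi$, the identities \eqref{eq-quad} hold in
$D_n$ with $q=q_n\,\psi(\beta_n)$.
\end{proposition}

\begin{proof}
If $\tau=0$, take polynomials $\varphi_n$ of degree at most $n$
satisfying~(i), and put $q_n=(\varphi_n^{-1})^n$ and
$\beta_n=(1+\varphi_n^{-1})/2$. On $\TT$ the function
$f_{q_n}\circ\varphi_n=\zeta^n\ov{\varphi_n}$ is a polynomial in $\zeta$, and
all the assertions follow.

Let $\tau>0$ and $\varGamma=T\partial D$. The map
$(T\circ\varphi)^{-1}\colon\varGamma\to\TT$ is an orientation-preserving
real-analytic diffeomorphism. It extends to a function $Z$ holomorphic near
$\varGamma$, and $\log|Z|$ has positive outer normal derivative on
$\varGamma$. Take $g$ holomorphic near $T\ov D$ with $\re g=\re Z$ on
$\varGamma$, and put
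$$
F=Z^3e^{tZ},\qquad U=\log|F|-t\re g .
$$
Then $U=0$ on $\varGamma$. Fix $t\in(0,1)$ so small that the outer normal
derivative of $U$ is positive. For small $c>0$, the function $\max(U,-c)$,
continued inwards by the constant $-c$, is subharmonic near $T\ov D$. Its
Riesz measure $\sigma$ has compact support in $TD$. The mass of $\sigma$ is
the winding number of $F$, which is $3$. Thus, in an annular neighborhood $V$
of $\varGamma$ disjoint from $\supp\sigma$,
$$
\log|F(w)|=\re g_1(w)+\int\log|w-b|\,d\sigma(b),
$$
where $g_1$ is holomorphic in $V\cup TD$.

Choose points $b_{n,1},\ldots,b_{n,3n}\in\supp\sigma$ such that
$n^{-1}\sum_j\delta_{b_{n,j}}\to\sigma$ weakly. The function
$e^{ng_1}\prod_j(w-b_{n,j})$ has winding number $3n$ along $\varGamma$, so it
has a holomorphic $n$th root $F_n$ in $V$. We have $|F_n/F|\to1$ locally
uniformly in $V$. Multiply $F_n$ by the exponential of a polynomial of degree
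at most one, so that $F_n$ and $F$ have the same value and derivative at $Tp$.
Now $F_n\to F$ locally uniformly in $V$, and $Q_n=F_n^n$ still extends
holomorphically to $V\cup TD$.

The function $f=F\circ T$ satisfies $f\circ\varphi=\zeta^3e^{t\zeta}$ on
$\TT$. Further, $\dbar f=-\tau F'\circ T$ and
$$
F'(T\varphi)\,\frac{d}{d\theta}T\varphi=i\zeta^3(3+t\zeta)e^{t\zeta}.
$$
The right-hand side has winding number $3$ and the tangent vector has winding
number $1$. So Lemma~\ref{lem-RH}(b) applies, with $k=2$ and
$f_n=F_n\circ T$. It gives maps $\varphi_n$ satisfying~(i) such that
$F_n(T\varphi_n)|_\TT$ extends holomorphically into $\DD$. Every polynomial in
$Q_n(T\varphi_n)|_\TT$ then extends holomorphically as well.

Put $D_n=\varphi_n(\DD)$, $q_n=Q_n'$ and $\beta_n=Q_n/Q_n(Tp)$. The primitive
of $q_n\psi(\beta_n)$ is a polynomial in $Q_n$, which proves~(iii). For large
$n$ the function $q_n=nF_n^{n-1}F_n'$ has no zeros on $T\partial D_n$ and has
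winding number $3n-1$. By \eqref{eq-refl}, $D_n$ is analytic. Finally, the
functions $\log|F_n(T\varphi_n(e^{i\theta}))|$ converge in $C^2$ to
$t\cos\theta$ and have a critical point at $\theta=0$. For large $n$ this is
their only maximum point, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
A Riemann map $\varphi$ of $G$ is smooth on $\ov\DD$, with non-vanishing
derivative. Apply Proposition~\ref{pro-dense} to $\varphi(r\zeta)$, let
$r\uparrow1$ and $m\to\infty$, and take a diagonal sequence. The resulting
domains are exceptional by \eqref{eq-annih}. In such a domain, subtract from
$f_{q\beta^j}$ the holomorphic extension of its boundary values. For
$j=0,1,\ldots$ this gives solutions of the homogeneous Dirichlet problem, real
analytic up to the boundary. Their $\dbar$-derivatives $(q\beta^j)\circ T$ are
linearly independent.
\end{proof}

\section{Gluing of quadrature pairs}\label{s:glue}

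We shall pass to a limit of the measures $\mu_{G,q}$, so we must keep them
bounded and away from zero. Fix a bounded continuous function $\chi$ on $\CC$
and a number $M$. Call a quadrature pair \emph{normalized} if
\begin{equation}\label{eq-norm}
\|\mu_{G,q}\|<M,\qquad \Big|\int\chi\,d\mu_{G,q}\Big|>1 .
\end{equation}
Call $G$ \emph{admissible} if it is the domain of some normalized pair. The
aim of this section is to show that any Jordan domain can be attached to an
admissible one.

\begin{proposition}\label{pro-attach}
Let $G$ be admissible, and let $W$ be a Jordan domain such that
$s=\ov G\cap\ov W$ is a non-degenerate arc. Put $G'=\Int(\ov G\cup\ov W)$. Let
$N\subset V$ be open neighborhoods of $s$ and $\ov{G'}$ respectively, and let
$\eta>0$. There are homeomorphisms $K'$ supported in $N$ and $K''$ supported
in $V$ such that $\|K''-\id\|<\eta$ and $K''K'(G')$ is admissible.
\end{proposition}

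Two analytic domains \emph{touch simply} at $p$ if their closures meet only at
$p$ and if, in suitable Cartesian coordinates centered at $p$, they are given
near $p$ by
\begin{equation}\label{eq-touch}
y>\kappa_1x^2+O(x^3)\qquad\text{and}\qquad y<\kappa_2x^2+O(x^3),\qquad
\kappa_1>\kappa_2 .
\end{equation}
Take Riemann maps sending $1$ to $p$. Simple touching survives $C^2$-small
changes of these maps that preserve their values and first derivatives at $1$.

We first arrange that two touching domains have the same function $q$.

\begin{lemma}\label{lem-common}
Let $(G,q)$ be a normalized pair, and let an analytic domain $D$ touch $G$
simply at $p$. There are a polynomial $q_*$ and quadrature pairs $(G_1,q_*)$
and $(G_2,q_*)$, whose domains touch simply at $p$, and whose measures satisfy
\begin{equation}\label{eq-norm2}
\|\mu_1\|+\|\mu_2\|<M,\qquad \Big|\int\chi\,d(\mu_1+\mu_2)\Big|>1 .
\end{equation}
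The Riemann maps of $G_1$ and $G_2$ can be taken arbitrarily close, uniformly,
to those of $G$ and $D$, all four maps sending $1$ to $p$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro-dense} we may assume that $D$ belongs to a quadrature
pair $(D,q_D)$ with a function $\beta$ as in (ii) and~(iii). Since $q_D$ and
$\beta'$ do not vanish at $Tp$, there is a polynomial $\psi_0$ with
$q_D\,\psi_0(\beta)-q=O((w-Tp)^6)$. Put
$$
\widetilde q=q_D\,\psi(\beta),\qquad
\psi(t)=\psi_0(t)\big(1-(1-t^l)^6\big)+c\,(1-t)^6 .
$$
Then $\widetilde q-q=O((w-Tp)^6)$; in particular $\widetilde q(Tp)\neq0$. As
$l\to\infty$, the first term of $\psi$ tends boundedly to zero in $\DD$. For
fixed $l$, the values $c\in\CC$ for which $\widetilde q$ has a zero on
$T\partial D$ lie on a smooth image of an open arc, so they have area zero.
Take $l$ large and then $c$ small and outside this set. We obtain a quadrature
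pair $(D,\widetilde q)$ whose measure is so small that \eqref{eq-norm2} holds
for $\mu_{G,q}$ and $\mu_{D,\widetilde q}$.

Choose smooth Jordan domains $G^+\supset\ov G\setminus\{p\}$ and
$D^+\supset\ov D\setminus\{p\}$ whose closures meet only at $p$. Near $p$ let
them be bounded by parabolas $y=\kappa_1'x^2$ and $y=\kappa_2'x^2$, where
$\kappa_1>\kappa_1'>\kappa_2'>\kappa_2$. Take them so close to $G$ and $D$
that $q$ is holomorphic near $T\ov{G^+}$ and $\widetilde q$ is holomorphic
near $T\ov{D^+}$. The set $T(\ov{G^+}\cup\ov{D^+})$ has connected complement.
The derivatives $q^{(5)}$ and $\widetilde q^{\,(5)}$ define a continuous
function on it, holomorphic in its interior. Approximate this function by
Mergelyan's theorem and integrate five times from $Tp$. We get polynomials
$q_n$ which converge uniformly, with five derivatives, to $q$ on $T\ov{G^+}$
and to $\widetilde q$ on $T\ov{D^+}$.

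Let all primitives vanish at $Tp$. Then $f_{q_n}-f_q\to0$ in $C^5(\ov{G^+})$.
Extend these differences from $\ov{G^+}$ to functions $e_n\to0$ in
$C_b^5(\CC)$, and apply Lemma~\ref{lem-RH}(b) to $f_q+e_n$, with $m=3$. The
new Riemann maps converge in $C^2$ and keep their value and derivative at $1$.
Since $\kappa_1>\kappa_1'$, the closures of their images lie in
$G^+\cup\{p\}$ for large $n$, and there $f_q+e_n=f_{q_n}$. On the new
boundaries $q_n\circ T$ has no zeros and has the same winding number as
$q\circ T$ on $\partial G$. By \eqref{eq-refl}, the new domains form
quadrature pairs with $q_n$.

Do the same for $(D,\widetilde q)$. The two domains obtained touch simply at
$p$. The norms of their measures, and the integrals of $\chi$, converge to
those for $(G,q)$ and $(D,\widetilde q)$. So we may take $q_*=q_n$ with $n$
large.
\end{proof}

Next we open the point of contact into a neck. As in the technique of opening
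nodes for minimal surfaces \cite{Tra}, the equations are written so that they
remain regular when the neck is closed.

\begin{lemma}\label{lem-glue}
Let $q$ be a polynomial. Let $(G_1,q)$ and $(G_2,q)$ be quadrature pairs whose
domains touch simply at $p$ and whose measures satisfy \eqref{eq-norm2}. For
small $\eps>0$ there are normalized pairs $(G^\eps,q)$ such that the curves
$\partial G^\eps$, suitably parametrized, converge uniformly as $\eps\to0$ to
the loop which starts at $p$, runs once around $\partial G_1$, and then once
around $\partial G_2$.
\end{lemma}

\begin{proof}
\emph{Step 1. The equations.} After a translation, $p=0$. Write
$f_q(z)=R(z,\ov z)$, where $R$ is a polynomial. Identify $\DD$ with the upper
half-plane $\mathbb H$ by $\zeta=(i-u)/(i+u)$, and regard functions of $\zeta$
as functions of $u$. The point $\zeta=1$ becomes $u=0$, and $\TT$ becomes
$\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$. Take conformal maps
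$\varphi_j^0\colon\mathbb H\to G_j$ with $\varphi_j^0(0)=0$. Their derivatives
at $0$ have opposite directions. By dilating $u$ we arrange that
$(\varphi_1^0)'(0)=-(\varphi_2^0)'(0)$ has modulus one.

Let $\mathcal X=\mathcal W_r$, with $r$ so close to $1$ that
$\varphi_j^0\in\mathcal X$ and Lemma~\ref{lem-RH}(a) applies to $f_q$ in both
domains. Let $\varDelta\subset\mathbb H$ be the closed disk
$|\zeta|\leqslant1/r$. For a function $\psi$ put
$\psi^*(u)=\ov{\psi(\ov u)}$. Given $\varphi_j\in\varphi_j^0+\mathcal X_0$,
define
$$
\iota(u)=-\eps/u,\qquad \varphi=\varphi_1+\varphi_2\circ\iota,\qquad
Y=R(\varphi,\varphi^*).
$$
For small $\eps>0$, $\iota$ is an involution of $\mathbb H$ and
$\iota\varDelta\cap\varDelta=\emptyset$. The function $\varphi$ is holomorphic
near $\mathbb H\cup\widehat{\mathbb R}$. The function $Y$ is holomorphic in
$\mathbb H\setminus(\varDelta\cup\iota\varDelta)$, is continuous on the
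closure of this set, and equals $f_q\circ\varphi$ on $\widehat{\mathbb R}$. By
Morera's theorem $Y$ extends holomorphically to $\mathbb H$, provided that the
expansions of $Y$ and $Y\circ\iota$ on $\partial\varDelta$ contain no negative
powers of $\zeta$. These conditions read
\begin{equation}\label{eq-glue}
\begin{aligned}
P_-R(\varphi_1+\varphi_2\circ\iota,\ \varphi_1^*+\varphi_2^*\circ\iota)&=0,\\
P_-R(\varphi_2+\varphi_1\circ\iota,\ \varphi_2^*+\varphi_1^*\circ\iota)&=0 .
\end{aligned}
\end{equation}
They are understood in the Wiener algebra of $\partial\varDelta$, namely
$\mathcal V=\{\sum c_n\zeta^n\colon\sum|c_n|r^{-n}<\infty\}$. Note that
$\mathcal X\subset\mathcal V$, that $1/u\in\mathcal V$, and that
$P_-\mathcal V=\mathcal X_-$ with equal norms.

The elements of $\mathcal X$ are holomorphic and bounded in a fixed
neighborhood of $u=0$. By the Cauchy estimates, the series
$$
\psi\circ\iota=\sum_{n\geqslant0}\frac{\psi^{(n)}(0)}{n!}(-\eps)^nu^{-n}
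$$
defines a smooth map $(\eps,\psi)\mapsto\psi\circ\iota$ from
$(-\eps_0,\eps_0)\times\mathcal X$ to $\mathcal V$. So the left-hand sides of
\eqref{eq-glue} are smooth $\mathcal X_-$-valued functions of
$(\eps,\varphi_1,\varphi_2)$, including at $\eps=0$. As $\varphi_j(0)=0$, at
$\eps=0$ the system splits into the two equations
$P_-(f_q\circ\varphi_j)=0$. These are satisfied by $\varphi_j^0$, and their
linearizations have bounded right inverses. The implicit function theorem
gives solutions $\varphi_j=\varphi_j^\eps\in\varphi_j^0+\mathcal X_0$ of
\eqref{eq-glue} which tend to $\varphi_j^0$ in $\mathcal W_r$ as $\eps\to0$.

\smallskip
\emph{Step 2. Univalence.} We claim that, for small $\eps>0$, the map
$\varphi$ is injective on $\widehat{\mathbb R}$ and has no critical points
there. For this step only, rotate the image so that $\varphi_1'(0)=1$. Then
$\varphi(u)=A(u)+B(v)$ with $v=\eps/u$, where
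$$
A(u)=\varphi_1(u)=u+a_\eps u^2+\cdots,\qquad
B(v)=\varphi_2(-v)=v+b_\eps v^2+\cdots .
$$
By \eqref{eq-touch}, $\im a_\eps\to\kappa_1$ and $\im b_\eps\to\kappa_2$.

Suppose the claim fails along a sequence $\eps\to0$. Then there are
$u,u'\in\widehat{\mathbb R}$ such that either $u\neq u'$ and
$\varphi(u)=\varphi(u')$, or $u=u'$ is a critical point. Put $v'=\eps/u'$.
Along a subsequence, $(u,v)$ and $(u',v')$ converge to points of
$(\widehat{\mathbb R}\times\{0\})\cup(\{0\}\times\widehat{\mathbb R})$. The
map $\varphi_1^0(u)+\varphi_2^0(-v)$ is injective on this set, so the two
limits coincide. The limit is not $(u_0,0)$ with $u_0\neq0$, because in a
complex neighborhood of such a point $u_0$ the maps $\varphi$ converge
uniformly to the univalent map $\varphi_1^0$. Likewise it is not $(0,v_0)$
with $v_0\neq0$. Hence $u,u',v,v'\to0$.

Denote divided differences by square brackets, a divided difference at equal
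points being the derivative. Then
$$
0=\varphi[u,u']=A[u,u']-\lambda B[v,v'],\qquad
\lambda=\frac{\eps}{uu'}\in\mathbb R .
$$
Both divided differences on the right tend to $1$, so $\lambda\to1$. In
particular $u$ and $u'$ have the same sign, and $t=u+u'$ satisfies
$0<|u|,|u'|\leqslant|t|$. Also $v=\lambda u'$ and $v'=\lambda u$. Taking
imaginary parts we get
$$
0=t\,(\im a_\eps-\lambda^2\im b_\eps)+O(t^2),
$$
with a uniform remainder. Dividing by $t$ and passing to the limit gives
$\kappa_1=\kappa_2$, a contradiction. This proves the claim. By the argument
principle, $\varphi$ maps $\mathbb H$ conformally onto an analytic domain
$G^\eps$. By Step~1, \eqref{eq-quad} holds in $G^\eps$.

\smallskip
\emph{Step 3. The boundary and the measure.} On the arc
$|u|\geqslant\sqrt\eps$ of $\widehat{\mathbb R}$ the differences
$\varphi-\varphi_1^0$ and $\varphi\circ\iota-\varphi_2^0$ are uniformly small.
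This arc and its image under $\iota$ make up $\widehat{\mathbb R}$, so the
curves converge as asserted. It follows that $q\circ T$ has no zeros on
$\partial G^\eps$ and has winding number at least $4$ along it. Thus
$(G^\eps,q)$ is a quadrature pair. Since
$d\varphi=d\varphi_1+d(\varphi_2\circ\iota)$, its measure is the sum of the
images, under $\varphi$ and $\varphi\circ\iota$ respectively, of the measures
$$
q(T\varphi)\,d(T\varphi_1)\qquad\text{and}\qquad
q(T\varphi\circ\iota)\,d(T\varphi_2)
$$
on $\widehat{\mathbb R}$. For $u\neq0$ we have $\varphi\to\varphi_1^0$ and
$\varphi\circ\iota\to\varphi_2^0$ boundedly. The derivatives
$d\varphi_j/d\theta$ converge uniformly. By dominated convergence,
\eqref{eq-norm2} implies \eqref{eq-norm} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-attach}]
Let $p$ be an interior point of $s$, and let $\psi$ be a Riemann map of $W$
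with $\psi(1)=p$. The arc $s\subset\partial G$ is analytic, so $\psi$ extends
conformally to a neighborhood of $1$. For small $t>0$, the map
$\psi(t+(1-t)\zeta)$ sends $\DD$ onto an analytic domain touching $G$ simply
at $p$. These maps converge uniformly to $\psi$ as $t\to0$. By
Lemmas~\ref{lem-common} and~\ref{lem-glue}, there are admissible domains $G_n$
whose boundaries converge uniformly to the loop that runs from $p$ around
$\partial G$ and then around $\partial W$.

By the Schoenflies theorem, choose topological coordinates in the plane in
which $\ov G=[-1,1]\times[0,1]$ and $\ov W=[-1,1]\times[-1,0]$. Put
$R_c=[-1-c,1+c]\times[-c,c]$, and fix $c\in(0,1/2)$ with $R_{2c}\subset N$.
The set $\partial G'\setminus R_c^\circ$ consists of two disjoint arcs
$\gamma_1$ and $\gamma_2$. The limit loop traverses each of them once and
otherwise stays in $R_c$. By Theorem~\ref{thm-sch}, there are homeomorphisms
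$K_n''\to\id$, supported in $V$, which carry $\gamma_1$ and $\gamma_2$ onto
the corresponding arcs of $\partial G_n$.

For large $n$, the Jordan curve $\varGamma=(K_n'')^{-1}(\partial G_n)$
contains $\gamma_1\cup\gamma_2$, and the rest of it lies in $R_{2c}^\circ$. So
$\varGamma$ and $\partial G'$ coincide outside $R_{2c}^\circ$, and each meets
$R_{2c}$ in two disjoint crosscuts with the same four ends. Since the curves
are connected, each crosscut joins the top side to the bottom side. Since the
crosscuts are disjoint, the ends are paired in the same way for both curves.
Hence some homeomorphism $K'$, equal to the identity outside $R_{2c}$, carries
$\partial G'$ onto $\varGamma$. Then $K_n''K'(G')=G_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm-univ}}\label{s:univ}

We alternate two operations. The first enlarges an admissible domain inside
the current copy of $\Omega$. The second pulls the boundary of that copy close
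to the admissible domain.

A \emph{spoke} of a Jordan domain $G$ is a compact arc meeting $\ov G$ only at
its initial point. We say that $G$ is \emph{$\eta$-tight} in an open set
$U\supset\ov G$ if it has finitely many pairwise disjoint spokes, at least
three, with the following properties: each has diameter less than $\eta$ and
ends outside $U$, and their initial points cut $\partial G$ into arcs of
diameter less than $\eta$. The set $U$ may still have large parts far from
$G$.

\begin{lemma}\label{lem-enlarge}
Let an admissible domain $G$ be $\eta$-tight in a Jordan domain $G'$, and let
$V$ be an open neighborhood of $\ov{G'}$. There is a homeomorphism $K$
supported in $V$ such that $\|K-\id\|<3\eta$ and $K(G')$ is admissible.
\end{lemma}

\begin{proof}
Stop each spoke at its first point on $\partial G'$. In suitable topological
coordinates, $G$ and $G'$ are concentric disks and the spokes are radial
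segments. Remove from $G'$ a thin closed sector of the annulus around each
spoke. The remaining Jordan domain is $K_0(G')$, where $K_0$ is supported in
disjoint neighborhoods of the spokes, contained in $V$ and of diameter less
than $\eta$. Its closure is $\ov G\cup\ov{W_1}\cup\dots\cup\ov{W_l}$. Here the
$W_j$ are Jordan domains with disjoint closures, and $s_j=\ov G\cap\ov{W_j}$
are arcs of diameter less than $\eta$.

Choose open neighborhoods $N_j\subset V$ of the arcs $s_j$, with disjoint
closures and of diameter less than $\eta$. Attach $W_1,\ldots,W_l$ in turn by
Proposition~\ref{pro-attach}. After step $j$, transport all the remaining
domains by the homeomorphism $K_j''K_j'$ obtained at that step, with $K_j'$
supported in $N_j$. Take $\sum_j\|K_j''-\id\|$ smaller than $\eta$, than the
mutual distances of the $N_j$, and than all the numbers
$\dist(s_j,\partial N_j)$. Then the image of $s_j$ is still in $N_j$ when its
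turn comes, and every point is moved by at most one of the maps $K_j'$. So
$K=K_l''K_l'\cdots K_1''K_1'K_0$ has the required properties.
\end{proof}

Let $\Omega$ and $E$ be as in Theorem~\ref{thm-univ}.

\begin{lemma}\label{lem-pull}
For every compact set $C\subset\Omega$ and every $\delta>0$ there is a Jordan
domain $\varPi$, with $C\subset\varPi$ and $\ov\varPi\subset\Omega$, which has
the following property. Let $H'$ be a homeomorphism of $\CC$ such that
$G=H'(\varPi)$ is analytic, and let $\eta>0$. Then there is a homeomorphism
$J$ such that $G$ is $\eta$-tight in $H'J(\Omega)$, $\|J-\id\|<\delta$, and
$J$ is the identity on $\ov\varPi\cup E$ and outside the $\delta$-neighborhood
of $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $C$ is non-empty and connected. Take $\rho>0$ with
$2\rho<\min(\delta,\dist(C,\partial\Omega))$. Since $\Omega$ is a
Carath\'eodory domain, we can cover $\partial\Omega$ by finitely many open
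disks of radius $\rho$, each meeting $\partial\Omega$, with centers outside
$\ov\Omega$. We arrange that no two of their circles are tangent and no three
have a common point. As $\partial\Omega$ is connected, the union of the closed
disks is a connected surface with boundary. Let $\varPi$ be the component of
its complement containing $C$. This is a Jordan domain, and
$\ov\varPi\subset\Omega$.

The curve $\partial\varPi$ consists of finitely many circular arcs $s_i$. Let
$S_i$ be the open sector based on $s_i$, with vertex at the center $z_i$ of
its circle. For a point of $s_i$, the center $z_i$ is a nearest one among all
the centers. For a point of $S_i$ it is therefore the only nearest one. It
follows that the sectors are pairwise disjoint. Each of them misses
$\ov\varPi$, has diameter less than $\delta$, and contains points outside
$\ov\Omega$. Every interior point of $s_i$ has a neighborhood contained in
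$\ov\varPi\cup S_i$.

Given $H'$ and $\eta$, choose at least three points of $\partial G$ which cut
it into arcs of diameter less than $\eta$ and are not images of corners of
$\varPi$. Take as spokes very short outer normal segments at these points.
Their ends have the form $H'(y_j)$, where each $y_j$ lies in one of the sets
$S_i\cap\Omega\subset S_i\setminus E$. The open set $S_i\setminus E$ is
connected and contains infinitely many points outside $\ov\Omega$. So a
homeomorphism supported in it carries some of these points onto all the $y_j$
lying in $S_i$. Let $J$ be the product of these homeomorphisms over $i$. Then
$y_j\notin J(\Omega)$ for all $j$, and
$\ov G=H'J(\ov\varPi)\subset H'J(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-univ}]
All homeomorphisms in this proof are the identity on $E$ and outside the
$\eps$-neighborhood of $\Omega$. We construct numbers $\delta_n$, domains
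$\varPi_n$ given by Lemma~\ref{lem-pull} with $\delta=\delta_n$, and
homeomorphisms $H_n'$ such that $G_n=H_n'(\varPi_n)$ is admissible.

Start with $\delta_0=\eps/4$ and any corresponding $\varPi_0$. A Riemann map
of $\varPi_0$ is a uniform limit of Riemann maps of analytic domains. By
Proposition~\ref{pro-dense} and Theorem~\ref{thm-sch}, there is $H_0'$
supported in $\Omega$ such that $\|H_0'-\id\|<\eps/4$ and
$G_0=H_0'(\varPi_0)$ belongs to a quadrature pair. Now fix $\chi$ and $M$ so
that this pair is normalized. Put $\eta_{-1}=\eps/100$.

Suppose that $\delta_n$, $\varPi_n$ and $H_n'$ have been chosen. Put
$$
c_n=\inf\{|H_n'(z)-H_n'(w)|\colon|z-w|\geqslant\delta_n\}>0,\qquad
\eta_n=\min(c_n/100,\ \eta_{n-1}/2).
$$
Lemma~\ref{lem-pull} gives $J_n$ such that $G_n$ is $\eta_n$-tight in
$H_n(\Omega)$, where $H_n=H_n'J_n$. Since $\|J_n-\id\|<\delta_n$,
\begin{equation}\label{eq-sep}
|H_n(z)-H_n(w)|\geqslant c_n\qquad\text{whenever}\quad|z-w|\geqslant3\delta_n .
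\end{equation}
Choose $\delta_{n+1}<\delta_n/2$ so that $|H_n(z)-H_n(w)|<\eta_n$ whenever
$|z-w|<\delta_{n+1}$, and then choose $\varPi_{n+1}\supset\ov{\varPi_n}$. The
domain $G_n=H_n(\varPi_n)$ is $\eta_n$-tight in $G'=H_n(\varPi_{n+1})$. Apply
Lemma~\ref{lem-enlarge} with $V=H_n(\Omega)$, a set disjoint from $E$. It
gives a homeomorphism $K_n$, and we put $H_{n+1}'=K_nH_n$. This completes the
induction.

Since $H_{n+1}=K_nH_nJ_{n+1}$, we have $\|H_{n+1}-H_n\|\leqslant4\eta_n$. So
$H_n$ converges uniformly to a map $H$ with $\|H-H_n\|\leqslant8\eta_n$. In
particular $\|H-\id\|<\eps/2+8\eta_0<\eps$. If $z\neq w$, then \eqref{eq-sep}
gives $|H(z)-H(w)|\geqslant c_n-16\eta_n>0$ for large $n$. Thus $H$ is
continuous, injective and equal to the identity near infinity. It is therefore
a homeomorphism of $\CC$, and $H(\Omega)$ is a Carath\'eodory domain.

Let $\mu_n$ be the measures of the normalized pairs with domains $G_n$. By
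\eqref{eq-norm}, a subsequence converges weak-star to a measure $\mu\neq0$. By
tightness, every point of $\partial G_n$ is within $2\eta_n$ of
$H_n(\partial\Omega)$, and so within $10\eta_n$ of $H(\partial\Omega)$. Hence
$\supp\mu\subset\partial H(\Omega)$. If $a\notin H(\ov\Omega)$, then
$\dist(a,\ov{G_n})$ is bounded below by a positive number for large $n$. By
\eqref{eq-annih}, $u_{\mu_n}(a)=0$ for these $n$, and so $u_\mu(a)=0$. Thus
$H(\Omega)$ is exceptional.
\end{proof}

\section{Approximation on generic images}\label{s:generic}

It remains to prove Proposition~\ref{pro-generic}. We squeeze the parts of $X$
that lie between nearby components of its complement into thin walls with
corners. The use of thin walls goes back to Keldysh's examples in mean-square
polynomial approximation \cite{Kel}. That corners favor approximation is
known, see \cite{Fed,CPF,Zai04} for results of this kind. We prove the local
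form that we need.

\begin{lemma}\label{lem-corner}
Let $S$ be the open first quadrant. Suppose that near the origin
$\supp\mu\subset\partial S$ and $u_\mu=0$ outside $\ov S$. Then $u_\mu=0$ in
$S$ near the origin.
\end{lemma}

\begin{proof}
All statements below refer to a small disk centered at the origin. By
\eqref{eq-Phi}, the function $A(z)=\int(z-w)^{-1}d\mu(w)$ equals
$\pi\partial_\tau u_\mu$, so it vanishes outside $\ov S$.

Let $\tau=0$. Then $\pi u_\mu=\ov zA-A_1$, where
$A_1(z)=\int\ov w\,(z-w)^{-1}d\mu(w)$. So $A_1$ also vanishes outside $\ov S$.
In
$$
zA(z)\mp A_1(z)=\int\frac{z\mp\ov w}{z-w}\,d\mu(w)
$$
the integrand equals $1$ for real $w$ (upper sign), or for imaginary $w$
(lower sign). Each of these two functions therefore continues holomorphically
across one side of $S$, and so vanishes in $S$. Hence $A=A_1=0$ in $S$.

Let $\tau>0$, and put $B(z)=\int(z-Tw)^{-1}d\mu(w)$. Then
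$B(Tz)=\pi\dbar u_\mu(z)$. Since $T$ preserves $S$, the function $B$ vanishes
outside $\ov S$. In
$$
A(z)-\lambda B(\lambda z)=
\int\Big(\frac1{z-w}-\frac1{z-Tw/\lambda}\Big)\,d\mu(w)
$$
the integrand vanishes for real $w$ if $\lambda=1-\tau$, and for imaginary $w$
if $\lambda=1+\tau$. As before, $A(z)=\lambda B(\lambda z)$ in $S$ for both
values of $\lambda$. So in $S$ the function $zB(z)$ does not change when $z$
is multiplied by $(1-\tau)/(1+\tau)$. By dominated convergence,
$zB(z)\to\mu(\{0\})$ as $z\to0$ along any ray not contained in the axes. A ray
outside $\ov S$ shows that $\mu(\{0\})=0$. The rays in $S$ then show that
$B=0$, and hence $A=0$, in $S$. Thus $u_\mu$ is constant in $S$. The constant
is zero, because $u_\mu$ is continuous at the origin.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-generic}]
Replacing $X$ and $a$ by their images under a given element of $\mathcal H$,
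we see that it suffices to find $H\in\mathcal H$ with $\|H-\id\|<\eps$ and
$d_a(H)<\eta$, for any small $\eps>0$. Take a compact convex set $\mathbb B'$
with $X\subset\Int\mathbb B'$ and $\mathbb B'\subset\mathbb B$. Let $\eps$ be
less than both $\dist(X,\partial\mathbb B')$ and
$\dist(\mathbb B',\partial\mathbb B)$. By Lemma~\ref{lem-dual}(a) we may
assume that $a\in\mathbb B'$.

The set $\CC\setminus X$ is dense in the connected set $\CC\setminus X^\circ$.
So it contains a chain $a_0,\ldots,a_m=a$ with $a_0\notin\mathbb B'$ and
$|a_{i+1}-a_i|<\eps$. Take such a chain with the least $m$. It lies in
$\mathbb B$, and $|a_i-a_j|\geqslant\eps$ whenever $|i-j|\geqslant2$. The
polygonal line $\gamma$ with these vertices is a simple arc. Indeed, adjacent
edges cannot overlap, and if non-adjacent edges $[a_i,a_{i+1}]$ and
$[a_j,a_{j+1}]$ met, we would have $|a_i-a_j|+|a_{i+1}-a_{j+1}|<2\eps$.

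For each edge choose a thin closed rectangle in $\mathbb B$, of diameter less
than $\eps$. Its axis is to be a segment of the open edge containing in its
interior all points of $X$ on that edge. We make the rectangles pairwise
disjoint, let them meet $\gamma$ only along their axes, and let their short
sides miss $X$. After increasing changes of the two coordinates, each
rectangle becomes $R=[-2,2]^2$, with $\gamma$ running upwards along $x=0$ and
$X\cap R\subset\{|y|\leqslant1\}$.

Define a continuous map $K$, equal to the identity outside the rectangles, by
putting $K(x,y)=(x,k_x(y))$ in $R$. Here $k_x$ is odd, vanishes on $[0,l(x)]$,
and is affine on $[l(x),2]$, with $k_x(2)=2$ and $l(x)=\min(1,2-|x|)$. The map
$K$ is the uniform limit, as $t\downarrow0$, of the homeomorphisms given in
these coordinates by $(1-t)K+t\id$. Near the center of each rectangle the set
$K(X)$ lies on the segment $y=0$. The arc $\gamma$ meets $K(X)$ at most at
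these centers.

Now follow $K$ by a homeomorphism supported in the interiors of the
rectangles, which bends this segment at each center so that its upper side
becomes, locally, a translate of the first quadrant. Denote the resulting map
again by $K$. The bent copy of $\gamma$ joins $a_0$ to $a$. It meets $K(X)$ at
most at the vertices of these quadrants, and at each vertex it passes from the
outside of the quadrant to the inside.

Let $\mu$ be a measure on $K(X)$ orthogonal to $\mathcal P_\cL$. Since
$K(X)\subset\mathbb B'$, the potential $u_\mu$ vanishes near $a_0$. Moving
along the arc and using real analyticity and Lemma~\ref{lem-corner} in turn,
we obtain $u_\mu(a)=0$. By the Hahn--Banach theorem,
$\varPhi(\cdot-a)\in P_\cL(K(X))$. So there is $P\in\mathcal P_\cL$ with
$|\varPhi(\cdot-a)-P|<\eta$ on a neighborhood of $K(X)$. Finally, $K$ is a
uniform limit of homeomorphisms $H\in\mathcal H$ which preserve each rectangle
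and fix all other points, including $a$. They satisfy $\|H-\id\|<\eps$, and
$d_a(H)<\eta$ as soon as $H$ is close enough to $K$.
\end{proof}

\end{document}
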